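# Recognizing Simply Connected Manifolds and Their Embeddings.

Claude

*Autonomous unpublished manuscript*

In this paper we give a simpler proof of the theorem of Nabutovsky and Weinberger [NW] that a simply connected manifold of dimension at least five can be recognized algorithmically among simply connected manifolds, and that the same holds for embeddings outside codimension two. Some hypothesis on the fundamental group is needed: by a theorem of Novikov (see [VKF]), not even the sphere can be recognized among all manifolds in these dimensions.

The main task is to decide homotopy equivalence. Brown [Br] did this for complexes with finite homotopy groups. The argument outlined in [NW] climbs the Postnikov tower. At each stage it uses Brown's algorithm, the Sullivan–Wilkerson theorem [S, Wi] on the arithmeticity of groups of self-equivalences, and the orbit algorithm of Grunewald and Segal [GS1]. For embeddings it needs arithmeticity for diagrams, which it extracts from the equivariant theory of [T] by means of an auxiliary $\mathbb Z_6$ action. Šimková [Si] has carried out the tower method in detail for spaces with torsion k-invariants.

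Our observation is that the tower and the arithmeticity theorems can both be dispensed with. Once a bounded number of discs have been wedged onto two complexes, a homotopy equivalence between them amounts to an *isomorphism* of some rings of finite rank, which are written down directly from the simplices. The orbit algorithm applies to these rings as they stand, and the same argument takes care of subspaces and characteristic classes. The only tools in this reduction are Kan's loop group and a connectivity theorem of Curtis.

The ingredients have precedents. Wilkerson [Wi] used nilpotent quotients of simplicial groups to prove arithmeticity. Treating the isomorphism of rings or nilpotent groups as an orbit problem is due to Grunewald and Segal [GS1, GS2]. Adding discs is the mapping cylinder trick of simple homotopy theory. Our passage from homotopy types to closed manifolds follows [NW], and for embeddings we do surgery one stratum at a time, after Browder and Wall [W, Ch. 11].

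Manifolds will be closed and connected, embeddings locally flat, and isotopies ambient.

**Theorem 1:** Let $M$ be a simply connected PL or smooth manifold of dimension $m\ge5$. Let $f:N\to M$ be an embedding of a simply connected $n$-manifold, of codimension $q\ne2$. In each of the categories Top, PL and (for smooth data) Diff, there is an algorithm that decides

(a) whether a given simply connected manifold is isomorphic to $M$;

(b) if $n\neq4$, whether a given pair of simply connected manifolds is isomorphic to $(M,fN)$;

(c) whether a given embedding $g:N\to M$ is isotopic to $f$.

The exception in (b) comes from the dimension hypothesis of (a): for submanifolds of a large sphere, (b) is the recognition problem for $N$ itself.

PL data are given by finite complexes and rational PL maps. Smooth data are given by smooth semialgebraic manifolds and maps with algebraic coefficients; these can be triangulated effectively to give the underlying PL data [BPR, SY]. We write Cat for the category of the data, which may be finer than the one being asked about.

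We use two standard facts about computability. First, a Cat isomorphism or isotopy that exists can be found by search. Indeed there is one that is PL or, by polynomial approximation, semialgebraic and $C^1$, and Tarski's algorithm tests each of the countably many families of candidates. Second, rational Pontrjagin classes are computable. Thom's construction [MS, §20] determines them from the signatures of generic fibres of simplicial maps from $M\times S^k$, $k$ large, to spheres. One lists such maps until the pulled back classes span the relevant rational cohomology groups.

We begin with the homotopy theory. A *labelled complex* is a finite pointed simplicial set $X$ whose nondegenerate simplices, other than the base point, carry labels in a finite partially ordered set. We require that for each label $i$, the base point and the simplices with labels $\le i$ form a simply connected subcomplex $X_i$. Maps between labelled complexes, and between the objects built from them below, must carry the part indexed by $i$ into the part indexed by $i$. An *equivalence* is a pointed continuous map for which every $X_i\to Y_i$ is a homotopy equivalence. As usual, it has a homotopy inverse of the same kind.

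**Theorem 2:** There is an algorithm that takes labelled complexes $X$ and $Y$, a common one-vertex subcomplex $K$, and corresponding finite lists of rational cohomology classes on the $X_i$ and $Y_i$, and decides whether some equivalence $X\to Y$ fixes $K$ and matches the classes.

Taking the labels in increasing order, build a maximal tree that meets each $X_i$ in a maximal tree, and collapse it. Thus we may assume that $X$, and likewise $Y$, has one vertex.

We recall the properties of Kan's loop group $GX$ ([K], [GJ, Ch. V]). It is a free simplicial group, built from one cell of dimension $k-1$ for each nondegenerate simplex of dimension $k\ge 1$. It is connected when $X$ is simply connected. Its abelianization corresponds under Dold–Kan to the reduced chain complex $C_*(X)$, shifted by one.

Homomorphisms $GX\to GY$ are the same as simplicial maps $X\to\overline WGY$, and $Y\to\overline WGY$ is a natural weak equivalence to a Kan complex. Deforming maps one simplex at a time, and using Whitehead's theorem, we see that the desired equivalence exists if and only if there is a *good* homomorphism $GX\to GY$. By this we mean one that fixes $GK$, induces isomorphisms $H_*(X_i)\to H_*(Y_i)$, and matches the classes.

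Put $d=2+\max(\dim X,\dim Y)$ and $r=2^d$. A *disc* is the quotient of $\Delta^k$, $2\le k\le d$, by a horn. It is contractible, and its reduced chain complex has a basis $e,\partial e$. A *stabilization* $X^+$ of $X$ is the wedge of $X$ with at most $s$ discs, each carrying a single label, where $s$ is the total number of nondegenerate simplices of $X$ and $Y$. There are finitely many of these, and likewise for $Y$.

For a finitely generated free group $F$, let $J\subset\mathbb Z[F]$ be the augmentation ideal and put
$$R(F)=\mathbb Z[F]/J^r .$$
Writing the generators of $F$ as $1+x_1,1+x_2,\dots$ identifies $R(F)$ with the ring of noncommuting polynomials in the $x$'s, truncated at degree $r$. So it is free abelian of finite rank, and $J^k/J^{k+1}=(F^{ab})^{\otimes k}$. The diagonal of $F$ induces
$$\Delta:R(F)\to \big(R(F)\otimes R(F)\big)\Big/\sum_{a+b=r}J^a\otimes J^b .$$

Let $R(X)$ be the finite family of augmented rings $R((GX_i)_k)$, $0\le k<d$, together with their diagonals and the maps induced by faces, degeneracies and the inclusions $X_i\subset X_j$. Since $J/J^2=F^{ab}$, an isomorphism of such families induces isomorphisms on homology. Call it *good* if it fixes the generators coming from $K$ and matches the classes.

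**Lemma 1:** There is a good homomorphism $GX\to GY$ if and only if there is a good isomorphism $R(X^+)\to R(Y^+)$ for some stabilizations.

Suppose that $u:GX\to GY$ is good. We first turn it into an isomorphism of chain complexes. Let $E$ be a wedge of discs, with one disc $e_\sigma$ of dimension $\dim\sigma+1$ for each nondegenerate simplex $\sigma$ of $X$ outside $K$, labelled as $\sigma$ is. Put $Y^+=Y\vee E$. Define $t\sigma=e_\sigma$ for these simplices and $t=0$ on $K$, and consider the chain map
$$\alpha=(u_*,\ \partial t+t\partial):\ C_*(X)\to C_*(Y)\oplus C_*(E)=C_*(Y^+).$$

The $i$-th *layer* of $C_*(X)$ is $C_*(X_i)$ modulo the simplices of smaller label. By induction and the five lemma, $\alpha$ is a homology isomorphism on each layer. It is also split injective there in each degree, since it fixes the simplices of $K$, while for the others the coefficient of $\partial e_\tau$ in $\alpha\sigma$ is $\delta_{\sigma\tau}$.

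The cokernel in the $i$-th layer is therefore free and acyclic, so it has a basis consisting of pairs $a,\partial a$. In all there are at most $s$ pairs. For each, wedge onto $X$ a disc of label $i$ and send its top simplex to a lift of $a$ in $C_*(Y_i^+)$. The extended map $\alpha:C_*(X^+)\to C_*(Y^+)$ is bijective on each layer, and hence on each $C_*(X_i^+)$.

Next we realize $\alpha$ by a homomorphism. The natural map
$$GY_i^+=GY_i*GE_i\longrightarrow GY_i\times(GE_i)^{ab}$$
is a surjective weak equivalence of simplicial groups, hence a trivial fibration, and it is an isomorphism on abelianizations. Lift $(u,\partial t+t\partial)$ through these maps one cell at a time, starting with the identity on $GK$. This realizes $\alpha$ on $GX$. The loop group of a new disc is free and contractible, so its map to $(GY_i^+)^{ab}$ lifts through the surjection from $GY_i^+$. The resulting homomorphism $GX^+\to GY^+$ is bijective on every $F^{ab}$, hence on every $J^k/J^{k+1}$, and hence on every $R(F)$. This is the good isomorphism.

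For the converse, let $\gamma_kF$ be the lower central series. By the theorems of Magnus and Witt [MKS, Ch. 5], the map $x\mapsto x-1$ identifies $\gamma_kF/\gamma_{k+1}F$ with the degree $k$ part of the free Lie ring in the tensor algebra on $F^{ab}$. This Lie ring is exactly the set of primitive elements. (Friedrichs' criterion holds over $\mathbb Z$ because the Lie ring is a direct summand.) It follows that
$$F/\gamma_rF=\{x\in 1+J\subset R(F):\ \Delta x=x\otimes x\}.$$
Indeed, if such an $x$ lies in $1+J^k$ with $k<r$, its degree $k$ term is primitive. Dividing by an element of $\gamma_kF$ moves $x$ into $1+J^{k+1}$, and we continue.

A good isomorphism therefore gives compatible homomorphisms
$$GX_i^+\to GY_i^+/\gamma_rGY_i^+$$
in degrees below $d$. They extend uniquely to all degrees, as $GX^+$ has no cells of dimension $\ge d$. Curtis's theorem [Cu] says that $\gamma_r$ of a connected free simplicial group is $\lceil\log_2r\rceil$-connected. So $\gamma_rGY_i^+$ is $d$-connected, and we can lift to a homomorphism $GX^+\to GY^+$ one cell at a time, starting with the identity on $GK$. Lifting does not change the maps on abelianizations. The composite $GX\to GX^+\to GY^+\to GY$ is thus good. QED

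Theorem 2 now follows from the orbit algorithm [GS1, Algorithm A]: *given an explicit rational representation of a product of general linear groups, one can decide whether one rational vector is carried to another by an element of the corresponding product of groups $GL_k(\mathbb Z)$.*

Fix a pair of stabilizations for which corresponding rings have equal ranks. A candidate isomorphism is an element of such a product. Each requirement on it says that it carries one computable subspace to another, in some direct sum of tensor products of the rationalized rings. The subspaces are:

- the graphs of the products, augmentations, simplicial operators and inclusions;
- the spaces $\{(x,y): y\in R\otimes R \text{ represents }\Delta x\}$;
- the line through $(1,x)\in\mathbb Q\oplus R$, for each generator $x$ from $K$;
- the space $\{(c(x),x): x\in J\text{ represents a cycle}\}$, for each listed class $c$.

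Replace each subspace by its primitive integral Plücker vector, which is unique up to sign. Each choice of stabilizations and signs is then one instance of the orbit problem. This proves Theorem 2.

We can now prove part (a) of Theorem 1. Given $M'$, use Theorem 2 to test for a homotopy equivalence $h:M'\to M$ matching rational Pontrjagin classes. If there is none, then $M'$ is not even homeomorphic to $M$, by the topological invariance of these classes [No].

The Browder–Novikov finiteness theorem ([B], [W, Ch. 10]) says that *such maps $h$ fall into finitely many classes, where $h_1$ and $h_2$ are in the same class if $h_2^{-1}h_1$ is homotopic to a Cat isomorphism.* So every $M'$ that passes the test is Cat isomorphic to a member of a finite list. The list depends only on $M$. We build it into the algorithm, along with the correct answer for each member, and search for a Cat isomorphism from $M'$ to a member of the list. This proves (a) in all three categories.

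We turn to embeddings, where the plan is the same. Identify $N$ with $fN$, and write the input as $g:N'\to M'$. We may suppose that the dimensions agree, and that $n\ge2$, since points present no new problem.

Cut $M$ into two pieces. If $q\ge3$, these are a tubular or regular neighborhood $T$ of $N$ and the closure $C$ of its complement. If $q=1$, they are the two sides of $N$, and we try both orderings of the sides of the input. The pieces and their intersection are simply connected, by general position or van Kampen's theorem. Together with $M$ they form a labelled complex, one of whose members, $V$, has $N$ as a deformation retract. If $q=0$ we use $V=M$ alone.

The *test* asks for an equivalence $h$ from the labelled complex of $g$ to that of $f$ which matches the rational Pontrjagin classes of both the ambient manifolds and the submanifolds. In problem (c) it also asks that $h$ commute up to homotopy with two reference maps, the identity $M\to M$ and the retraction $V\to N$. In other words, $h\simeq\mathrm{id}_M$, and $hg\simeq f$ in $V$.

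Theorem 2 decides this. To impose a reference map, take a simplicial approximation to it with values in a one-vertex model $B$ of its target, and attach the reduced mapping cylinder. Give $B$ and the cylinder new labels, and put $B$ into $K$. An equivalence extends over the cylinders, fixing $B$, exactly when it commutes with the reference maps up to homotopy.

An input that is topologically equivalent to $f$ passes the test. This is clear for $q\le1$. For $q\ge3$, shrink $T'$ so that the homeomorphism carries it into the interior of $T$, and then push the image of $C'$ radially out into $C$. The result is a homotopy equivalence on $T'$, $C'$ and $M'$, and hence on $\partial T'$ by Mayer–Vietoris.

This time infinitely many classes of inputs may pass, because of smooth knots $\kappa:S^n\to S^m$. Their isotopy classes form a finitely generated abelian group $\mathcal K$ under connected sum. For $q\ge3$ this is due to Haefliger [H], and for $q=1$ the group is the finite group of homotopy $m$-spheres [KM]. In PL all these knots are trivial, by Zeeman's theorem [Z] and the Schoenflies theorem for $m\ge5$. For $q=0$ we put $\mathcal K=0$.

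**Lemma 2:** There are finitely many embeddings $g_j$ such that every input passing the test is Cat isotopic to some
$$\varphi\circ(g_j\#\kappa)\circ\psi ,$$
where $\kappa\in\mathcal K$ and $\varphi,\psi$ are Cat isomorphisms. In problem (c), $\varphi$ and $\psi$ can be taken homotopic to the identity, and $\psi$ equal to it if $n\le4$.

If $q=0$, this follows from (a) or from $g=(gf^{-1})f$. So let $q>0$, and suppose for now that $n\ge5$. From here on $T$ and $C$ denote the tube and its closed complement for $q=1$ as well. Normal bundles are vector bundles or PL block bundles [RS].

Choose an $h$ for each input that passes, and use it to orient the input. We sort the inputs by two invariants, each taking finitely many values. The first is the Browder–Novikov class of $h:M'\to M$. The second, needed only for $q\ge3$, is the bundle structure which $h$ transports from $T'$ to the spherical fibration $\partial T\to N$. This is a homotopy class of lifts of $N\to BSG_q$ to $BSO_q$ or $BS\widetilde{PL}_q$, and the test fixes its rational Pontrjagin classes. Suitable integral multiples of these classes give maps
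$$BSO_q\to BSG_q\times\prod_{0<2i<q-1}K(\mathbb Z,4i),\qquad BS\widetilde{PL}_q\to BSG_q\times\prod_{i>0}K(\mathbb Z,4i)$$
whose fibres have finite homotopy groups. For the first map this is the classical rational computation of $SO_q$ and $SG_q$. For the second it follows from $G_q/\widetilde{PL}_q\simeq G/PL$ [RS]. Obstruction theory therefore leaves finitely many lifts.

Take two inputs with the same invariants. The map $h_2^{-1}h_1$ can be deformed to a map of pairs
$$v:(M_1,N_1)\to(M_2,N_2)$$
which is a bundle map $T_1\to T_2$ and a homotopy equivalence on the submanifolds and on the complements. As a map $M_1\to M_2$ it is homotopic to an isomorphism.

**Claim:** There are a pair $S=(\Sigma^m,\Sigma^n)$ of homotopy spheres and an isomorphism $(M_1,N_1)\to(M_2,N_2)\#S$ whose composite with the collapse of $S$ is homotopic to $v$ as a map of pairs.

We use Wall's $\pi$-$\pi$ theorem [W, Theorem 3.3] in its form for triads. Consider a degree one normal map of dimension at least six, with boundary divided into a fixed face, on which it is a homotopy equivalence of pairs, and a free face. Suppose that the target and its free face are both connected and simply connected. Then the map is normally cobordant, relative to the fixed face, to a homotopy equivalence of triads.

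We may assume that $v$ is an isomorphism over a small disc $D\subset N_2$, and so over the ball $T_2|D$. Put $N^\circ=N_2-\operatorname{int}D$. The homotopy from $v$ to an isomorphism gives a normal map $\Phi:Z\to M_2\times I$ which is $v$ at one end and the identity at the other. By transversality, make $\Phi$ a bundle map over $T_2\times I$, and cut out the part over the ball $T_2|D$. What remains is the union of a tube about $Y=\Phi^{-1}(N^\circ\times I)$ with $W=\Phi^{-1}(C_2\times I)$.

Apply the $\pi$-$\pi$ theorem to $Y$, with free face over $\partial D\times I$. The resulting normal cobordism extends to the whole union, by attaching the pulled back disc bundle over it. Then apply the theorem to the new $W$, with free face over $D\times S^{q-1}\times I$. If $q=1$, do this over each of the two components of $C_2$.

Now $\Phi$ is a homotopy equivalence on all pieces and faces. The boundary lying over $\partial(T_2|D)\times I$ is a pair homotopy equivalent to $(S^{m-1},S^{n-1})\times I$, with standard ends. Capping off these ends gives $S$. Counting this part of the boundary as part of the top end, we have an h-cobordism of pairs, trivial along the boundary, from the punctured $(M_1,N_1)$ to the punctured $(M_2,N_2)\#S$.

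The h-cobordism theorem makes $Y$, and with it the tube, a product. Applied again, it extends the product structure over $W$. Filling in the punctures gives the isomorphism. The map $\Phi$, followed by projection to $M_2$ and the collapse of the ball, gives the homotopy. This proves the Claim.

Oriented pairs of homotopy spheres form an abelian group under connected sum, with inverses supplied by the h-cobordism theorem. The pairs in which both spheres are standard, that is, the images of knots, form a subgroup of finite index [KM]. In each of our classes of inputs fix $(M_2,N_2)$, subdivide the class according to the coset of $S$, and choose one $g_j$ from each part.

Every input that passes is then isomorphic, as a pair, to some $g_j\#\kappa$, by an isomorphism commuting up to homotopy with the chosen maps $h$. In problem (c), this commutativity says that $\varphi$ and $\psi$ are homotopic to the identity.

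Finally let $n\le4$. Then $v|N_1$ may be taken to be an isomorphism: in (c) it is $g_2g_1^{-1}$, and in (b) the submanifolds are spheres (by Perelman's theorem when $n=3$). The normal invariant of $Y$ relative to its ends lies in $[\Sigma(N^\circ_+),G/\mathrm{Cat}]$. This group vanishes, because $N^\circ$ is homotopy equivalent to a possibly empty wedge of 2-spheres, and $\pi_1$ and $\pi_3$ of $G/O$ and $G/PL$ are zero. So we can take $Y=N^\circ\times I$ outright. The rest of the argument uses surgery and the h-cobordism theorem only in dimension $m+1$. It goes through with all submanifolds parametrized, including that of $S$, and in (c) gives $\psi=\mathrm{id}$. QED

To finish, note that for a simply connected Cat manifold $L$ of dimension at least five, the isotopy classes of automorphisms homotopic to the identity form a group with a finitely generated abelian subgroup $A_L$ of finite index. Indeed, pseudoisotopic automorphisms of $L$ are isotopic ([Ce]; for PL see [BLR, Appendix 2]). By the h-cobordism theorem our group is therefore a quotient of the structure group of $L\times I$ relative to the boundary. The surgery exact sequence maps the latter, with finite kernel, to the finitely generated abelian group $[\Sigma(L_+),G/\mathrm{Cat}]$.

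Put $A=\mathcal K$ in problem (b). In problem (c) put $A=A_M\times\mathcal K\times A_N$, omitting $A_N$ if $n\le4$, and enlarge the list of the $g_j$ by composing them with coset representatives of $A_M$ and $A_N$. In either case $A$ is a finitely generated abelian group, and by Lemma 2 every input that passes is Cat equivalent to some $a\cdot g_j$, $a\in A$.

We can write down $a\cdot g_j$ from $a$ and $j$, by composing fixed automorphisms and tying copies of fixed knots into disjoint balls of a fixed chart. (In the smooth case we choose all of these semialgebraic and $C^1$.) So a search finds $a$, $j$ and the isotopy, together with $\varphi$ and $\psi$ in problem (b).

The group $A$ also acts on the oriented equivalence classes in the category being asked about, with knots acting trivially in PL and Top. Hence, for each $j$, the set of $a$ for which $a\cdot g_j$ is equivalent to $f$ is a finite union of cosets of a stabilizer. There is at most one coset in (c), and at most four in (b), where $M$ and $N$ can each be oriented in two ways. These cosets depend only on $f$, and we build them into the algorithm. Membership in a coset in a finitely generated abelian group is decided by linear algebra. This proves (b) and (c), and completes the proof of Theorem 1.

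Remark 1: As in the statement in [NW], the algorithms of Theorem 1 depend on the object to be recognized. They contain a finite table, and we do not claim to compute that table from $M$ or $f$. The algorithm of Theorem 2 is uniform in all its data.

Remark 2: The knots cannot be left out of Lemma 2. Being PL trivial, every smooth knot of codimension at least three passes the test for the unknot, and already the knots $S^3\to S^6$ form an infinite group [H].

Remark 3: The proof of (a) also applies to compact simply connected manifolds of dimension at least six with connected, simply connected boundary. One labels the boundary, and finiteness comes from the $\pi$-$\pi$ theorem.
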